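# Locally coherent hearts via a Koszul complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative noetherian ring. Saorín proved that if a compactly generated t-structure on $\mathcal D(R)$ restricts to $\mathcal D^b_{fg}(R)$, then its heart is a locally coherent Grothendieck category whose finitely presented objects are those lying in $\mathcal D^b_{fg}(R)$. We give a short proof from first principles. An explicit formula writes each such object as the zeroth t-cohomology of a perfect complex in the aisle. The formula makes the classification of t-structures, the weak Cousin condition and the localization of hearts unnecessary. It also weakens the hypothesis to a necessary and sufficient one.

## 1. Introduction

Let $R$ be a commutative noetherian ring and $\mathcal D=\mathcal D(R)$. Let $\mathcal D^b_{fg}$ be the subcategory of complexes with bounded, finitely generated cohomology. Fix a t-structure $(\mathcal U,\mathcal U^\perp[1])$ on $\mathcal D$, with heart $\mathcal H=\mathcal U\cap\mathcal U^\perp[1]$ and cohomological functor $h\colon\mathcal D\to\mathcal H$. Put
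$$\mathcal P=\{\text{perfect complexes in }\mathcal U\},\qquad \mathcal H_0=\mathcal H\cap\mathcal D^b_{fg}.$$
The perfect complexes are the compact objects of $\mathcal D$. So the t-structure is compactly generated exactly when $\mathcal P^\perp=\mathcal U^\perp$. It *restricts* to $\mathcal D^b_{fg}$ if its truncation functors preserve $\mathcal D^b_{fg}$.

A Grothendieck category is *locally coherent* if it has a set of finitely presented generators and its finitely presented objects are closed under kernels.

**Theorem.** *Suppose that the t-structure is compactly generated.*

**(a)** *$\mathcal H$ is a Grothendieck category and $\mathcal H_0\subseteq\operatorname{fp}\mathcal H$.*

**(b)** *Suppose that the t-structure restricts to $\mathcal D^b_{fg}$, or merely that $h(\mathcal P)\subseteq\mathcal D^b_{fg}$. Then $\mathcal H$ is locally coherent and $\operatorname{fp}\mathcal H=\mathcal H_0$.*

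**(c)** *Conversely, if $\operatorname{fp}\mathcal H=\mathcal H_0$, then $h(\mathcal P)\subseteq\mathcal D^b_{fg}$.*

For t-structures that restrict, this is the main theorem of Saorín [S, Theorem 6.3]. There is no assumption on the Krull dimension of $R$ and no boundedness assumption on $\mathcal U$. The separate result [S, Theorem 5.2] on torsion pairs is not discussed here.

### Previous proofs

Saorín's proof uses four ingredients:

- the classification of compactly generated t-structures by filtrations of $\operatorname{Spec}R$, and the theorem that restriction forces the weak Cousin condition [AJS];
- results of Parra and Saorín [PS] on generators, direct limits and localizations of the corresponding hearts;
- a criterion [S, Proposition 4.5] for intermediate aisles, meaning those with $\mathcal D^{\le m}\subseteq\mathcal U\subseteq\mathcal D^{\le n}$;
- a reduction to the intermediate case by localizing at each prime.

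Marks and Zvonareva [MZ] proved the intermediate case over any coherent ring, using derivators and Saorín's criterion.

Saorín and Šťovíček [SS, Theorem 8.31] proved that the heart of any compactly generated t-structure is a locally finitely presented Grothendieck category, and described its finitely presented objects in terms of $h(\mathcal P)$. Canonaco, Neeman and Stellari [CNS, §3] reproved this by triangulated methods.

The shortest route to Saorín's theorem that I can assemble from the literature starts from that result. It remains to show $\mathcal H_0\subseteq h(\mathcal P)$. Truncating a free resolution does this once one knows that $\mathcal D^{\le m}\subseteq\mathcal U$ for some $m$. For connected $R$ and $\mathcal U\ne0$, this bound comes from the classification and the weak Cousin condition [AJS, Corollaries 4.5 and 4.8].

### What is new

All these arguments assume or derive the bound $\mathcal D^{\le m}\subseteq\mathcal U$. We do not need it. Let $X\in\mathcal H_0$, let $F$ be a resolution of $X$ by finitely generated free modules, and let $K$ be a Koszul complex on the annihilator of $1_X$. We show that, for *every* t-structure on $\mathcal D$,
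$$\sigma^{\ge -N}F\otimes K\in\mathcal P\qquad\text{and}\qquad X\cong h(\sigma^{\ge -N}F\otimes K)\qquad\text{for }N\gg0,$$
where $\sigma$ denotes brutal truncation. The proof needs one noetherian induction (§3).

We do not quote [SS] or [CNS] either. The part of their theorem that we need is proved in full in §2, and I claim no novelty for that section. Its first lemma is the finite cell argument of Neeman [N]. Lemma 3 also follows from the description of aisles in [AJS, §3], but we prove it directly. The splitting of $X\otimes K$ is standard, as is approximation by perfect complexes (see [LN]).

The contribution is the formula and the resulting proof. As far as I know, the inclusion in (a) for all compactly generated t-structures and the sharp hypothesis in (b) are also new.

### Standard facts used

We write $(A,B)=\operatorname{Hom}_{\mathcal D}(A,B)$. Tensor products are derived and taken over $R$. The symbols $H^i$ and $\mathcal D^{\le0}$ refer to ordinary cohomology. From [BBD, §1.3] we use the following.

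- $\mathcal U={}^\perp(\mathcal U^\perp)$. It is closed under $[1]$, extensions, coproducts and summands.
- $h$ is the identity on $\mathcal H$ and vanishes on $\mathcal U[1]$. For $U\in\mathcal U$ and $M\in\mathcal H$ there is a natural isomorphism $(hU,M)\cong(U,M)$.
- The cone $Z$ of a morphism $f$ of $\mathcal H$ fits into a triangle $(\ker f)[1]\to Z\to\operatorname{coker}f\to$. Thus $Z\in\mathcal U$ and $hZ=\operatorname{coker}f$. If $f$ is an epimorphism, then $Z\in\mathcal U[1]$.

We also use that $(P,\operatorname{hocolim}C_n)=\varinjlim(P,C_n)$ for compact $P$ and any sequence $C_0\to C_1\to\cdots$. This follows by applying $(P,-)$ to the triangle defining the homotopy colimit.

## 2. Finitely presented generators

In this section the t-structure is compactly generated. Then $\mathcal U^\perp=\mathcal P^\perp$ is closed under coproducts in $\mathcal D$, and hence so is $\mathcal H$. In particular $\mathcal H$ is cocomplete. Note also that $\mathcal H\cap\mathcal P^\perp=0$. The category $\mathcal P$ is essentially small, and sums indexed by its objects are taken over a skeleton.

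Call a morphism $s\colon P'\to P$ of compact objects a *cover* if it lies in a triangle
$$Q\to P'\xrightarrow{\,s\,}P\to Q[1]\qquad\text{with }Q\in\mathcal P.$$
If $P\in\mathcal P$, then $P'\in\mathcal P$. Covers compose, by the octahedral axiom. For $M\in\mathcal H$ we have $(Q[1],M)=0$, so there is an exact sequence
$$0\to(P,M)\xrightarrow{\,s^*}(P',M)\to(Q,M).\tag{1}$$

**Lemma 1.** *Let $P$ be compact.*

1. *For every $g\colon P\to C_0$ with $C_0\in\mathcal U[1]$, there is a cover $s$ with $gs=0$.*
2. *For every epimorphism $e\colon E\to M$ in $\mathcal H$ and every $f\colon P\to M$, there is a cover $s$ such that $fs$ factors through $e$.*

*Proof.* Part 2 is part 1 applied to $P\to M\to\operatorname{cone}(e)$.

For part 1, define triangles $S_n\to C_n\to C_{n+1}\to$ inductively. Here $S_n$ is the coproduct of one copy of $Q[1]$ for each morphism $Q[1]\to C_n$ with $Q\in\mathcal P$. Let $C=\operatorname{hocolim}C_n$. Then $(\mathcal P[1],C)=0$, so $(\mathcal U[1],C)=0$, and the map $C_0\to C$ is zero. As $P$ is compact, $g$ becomes zero in some $C_n$.

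If $n>0$, then $P\to C_{n-1}$ factors through $S_{n-1}$. It therefore factors through a finite subsum, which has the form $Q[1]$ with $Q\in\mathcal P$. Completing $P\to Q[1]$ to a triangle gives a cover $s$ such that $gs$ becomes zero in $C_{n-1}$. Repeat this $n$ times and compose the covers. ∎

**Proposition 2.** *$\mathcal H$ is a Grothendieck category, and the objects $hP$ with $P\in\mathcal P$ are finitely presented generators.*

*Proof. Generation.* Let $M\in\mathcal H$. Let $N$ be the image of $\bigoplus hP\to M$, where the sum runs over all morphisms $P\to M$ with $P\in\mathcal P$. Take any $f\colon P\to M/N$ with $P\in\mathcal P$. By Lemma 1, $fs$ lifts to $M$ for some cover $s$. The lift factors through $N$, so $fs=0$, and $f=0$ by (1). Hence $M/N\in\mathcal H\cap\mathcal P^\perp=0$.

*Finite presentation.* Let $(M_i)$ be a direct system in $\mathcal H$. Its colimit $M$ has the usual presentation
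$$\bigoplus_{i\le j}M_i\xrightarrow{\,d\,}\bigoplus_iM_i\xrightarrow{\,e\,}M\to0.$$
For $P\in\mathcal P$ put $L(P)=\varinjlim(P,M_i)$. By compactness, $L(P)$ is the cokernel of $(P,d)$. Direct limits of abelian groups are exact, so (1) also holds with $L$ in place of $(-,M)$. We must show that the natural map $\theta_P\colon L(P)\to(P,M)$ is bijective.

An element $x\in\ker\theta_P$ is represented by a map $P\to\bigoplus M_i$ that factors through $\ker e=\operatorname{im}d$. By Lemma 1, its composite with some cover $s$ factors through $d$. Thus $s^*x=0$, and $x=0$ by (1) for $L$. So $\theta_P$ is injective for every $P\in\mathcal P$.

Now let $f\colon P\to M$. Lemma 1, applied to $e$, gives a cover $Q\to P'\xrightarrow{s}P$ and an element $y\in L(P')$ with $\theta_{P'}(y)=fs$. The image of $y$ in $L(Q)$ is killed by the injective map $\theta_Q$, so it is zero. Hence $y=s^*x$ for some $x\in L(P)$. Then $\theta_P(x)s=fs$, and $\theta_P(x)=f$ by (1).

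*Exactness of direct limits.* Let $M_i\to N_i$ be a direct system of monomorphisms. By the previous step, $(P,\varinjlim M_i)\to(P,\varinjlim N_i)$ is injective for all $P\in\mathcal P$. So the kernel of $\varinjlim M_i\to\varinjlim N_i$ lies in $\mathcal H\cap\mathcal P^\perp=0$. ∎

## 3. The Koszul formula

In this section the t-structure is arbitrary. If $(U[i],Y)=0$ for all $i\ge0$, then $\mathbf R\mathrm{Hom}(U,Y)$ has cohomology only in positive degrees. Therefore
$$(G\otimes U,Y)=(G,\mathbf R\mathrm{Hom}(U,Y))=0\qquad\text{for all }G\in\mathcal D^{\le0}.\tag{2}$$
Taking $U\in\mathcal U$ and $Y\in\mathcal U^\perp$ gives
$$\mathcal D^{\le0}\otimes\mathcal U\subseteq\mathcal U.\tag{3}$$

Fix $X\in\mathcal U\cap\mathcal D^b_{fg}$, represented by a bounded above complex $F$ of finitely generated free modules. Choose generators $a_1,\dots,a_r$ of the ideal
$$I=\{a\in R: a\cdot1_X=0\text{ in }\mathcal D\}.$$
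Let $K=K(a_1)\otimes\dots\otimes K(a_r)$ be the Koszul complex, where $K(a)=\operatorname{cone}(a\colon R\to R)$.

We note that
$$X_{\mathfrak p}\neq0\quad\text{for every prime }\mathfrak p\supseteq I.\tag{4}$$
Otherwise some $a\notin\mathfrak p$ kills all the modules $H^i(X)$. As $X$ is a finite extension of their shifts, a power of $a$ kills the functor $(-,X)$. That power lies in $I\subseteq\mathfrak p$, a contradiction.

**Lemma 3.** *$K[n]\in\mathcal U$ for $n\gg0$.*

*Proof.* The class $\mathcal W=\bigcup_n\mathcal U[-n]$ is a triangulated subcategory, and we must show $K\in\mathcal W$. The cohomology of $K$ is bounded, finitely generated and killed by $I$. By prime filtrations, it suffices to show that $B=R/\mathfrak p$ lies in $\mathcal W$ for each prime $\mathfrak p\supseteq I$. By noetherian induction we may assume this for all strictly larger primes. Then, again by prime filtrations, $B/bB\in\mathcal W$ for every nonzero $b\in B$.

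Let $k$ be the fraction field of $B$. By (4) and Nakayama's lemma applied to the top cohomology of $X_{\mathfrak p}$, the complex of vector spaces $F\otimes k$ is not acyclic. So it has a direct summand $k[j]$. The terms of $F\otimes B$ are finitely generated and free over the domain $B$. We can therefore clear denominators in the inclusion and the projection, and obtain chain maps
$$B[j]\to F\otimes B\to B[j]$$
whose composite is multiplication by some nonzero $b\in B$.

Choose $n\ge j$ with $(B/bB)[n]\in\mathcal U$. Let $g\colon B[n]\to Y$ be a morphism with $Y\in\mathcal U^\perp$. Multiplication by $b$ on $B[n]$ factors through $(F\otimes B)[n-j]$, which lies in $\mathcal U$ by (3). So $g\circ b=0$. Thus $g$ factors through the cone $(B/bB)[n]\in\mathcal U$, and $g=0$. Hence $B[n]\in{}^\perp(\mathcal U^\perp)=\mathcal U$. ∎

**Proposition 4.** *Choose $n$ with $K[n]\in\mathcal U$, and put $P=\sigma^{\ge-n-1}F\otimes K$. Then $P\in\mathcal P$ and $hP\cong hX$.*

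*Proof.* For $a\in I$, the object $X\otimes K(a)$ is the cone of the zero endomorphism of $X$, so it is $X\oplus X[1]$. By induction, $X\otimes K\cong X\oplus X'$, where $X'$ is a finite sum of positive shifts of $X$. In particular $X'\in\mathcal U[1]$.

Tensoring the brutal truncation triangle of $F$ with $K$ gives a triangle
$$C[-1]\to P\to X\oplus X'\to C,\qquad C=\sigma^{\le-n-2}F\otimes K.\tag{5}$$
Here $C\cong G\otimes K[n+2]$ with $G\in\mathcal D^{\le0}$, so $C\in\mathcal U[2]$ by (3). The perfect complex $P$ is thus an extension of objects of $\mathcal U$, so $P\in\mathcal P$. The functor $h$ kills $C[-1]$, $C$ and $X'$, so (5) gives $hP\cong hX$. ∎

## 4. Proof of the Theorem

Propositions 4 and 2 show that $\mathcal H$ is a Grothendieck category and that
$$\mathcal H_0\subseteq h(\mathcal P)\subseteq\operatorname{fp}\mathcal H.$$
This proves (a) and (c).

For (b), note that if the t-structure restricts, then $h$ preserves $\mathcal D^b_{fg}$, being a composite of truncations. So in either case $h(\mathcal P)\subseteq\mathcal D^b_{fg}$. Hence $\mathcal H_0=h(\mathcal P)$ is an essentially small class of finitely presented generators.

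Let $f$ be a morphism of $\mathcal H_0$. Its cone $Z$ lies in $\mathcal U\cap\mathcal D^b_{fg}$. By Proposition 4, $\operatorname{coker}f=hZ$ lies in $h(\mathcal P)=\mathcal H_0$. The triangle $(\ker f)[1]\to Z\to\operatorname{coker}f\to$ then gives $\ker f\in\mathcal H_0$. So $\mathcal H_0$ is closed under kernels and cokernels. It is clearly closed under finite sums and summands.

Finally, let $M\in\operatorname{fp}\mathcal H$. Write $M$ as the cokernel of a map between coproducts of objects of $\mathcal H_0$. Each term of the source maps into a finite subsum of the target. So $M$ is a direct limit of cokernels of maps between finite subsums, and these cokernels lie in $\mathcal H_0$. The identity of $M$ factors through one of them, so $M\in\mathcal H_0$.

Thus $\operatorname{fp}\mathcal H=\mathcal H_0$. This class is closed under kernels, so $\mathcal H$ is locally coherent. ∎

## 5. Complements

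Nothing in this section is needed for the Theorem.

**The hypothesis in (b) is strictly weaker than restriction.** Let $R=\mathbb Z$ and let $\mathcal U$ be generated by $\mathbb Z/p$. It consists of the objects of $\mathcal D^{\le0}$ with $p$-primary torsion cohomology. For $P\in\mathcal P$, the object $hP=H^0(P)$ is a finite group, so (b) applies. But the truncation triangle of $\mathbb Z[1]$ is
$$\mathbb Z/p^\infty\to\mathbb Z[1]\to(\mathbb Z[1/p])[1]\to,$$
so the t-structure does not restrict.

Saorín's application to t-structures on $\mathcal D^b_{fg}$ also follows without the classification.

**Corollary 5** ([S, Corollary 6.4]). *The heart of any t-structure on $\mathcal D^b_{fg}$ is the category of finitely presented objects of a locally coherent Grothendieck category.*

*Proof.* Let $\mathcal X$ be its aisle. By [AJSo, Proposition 3.2], any essentially small class $\mathcal X\subseteq\mathcal D$ closed under $[1]$ generates an aisle $\mathcal U$ of $\mathcal D$ with $\mathcal U^\perp=\mathcal X^\perp$. The given truncation triangles are truncation triangles for $\mathcal U$. So the new t-structure restricts to the given one.

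It remains to check compact generation. Let $Y\in\mathcal P^\perp$ and $X\in\mathcal X$, and form the triangle (5). We have $(P,Y)=0$. Since $K[n]\in\mathcal P$, (2) gives $(C,Y)=0$. Hence $(X,Y)=0$. Thus $\mathcal P^\perp=\mathcal U^\perp$, and the Theorem applies. ∎

With one further citation, the same proof works beyond noetherian rings.

**Proposition 6.** *The Theorem holds over every commutative coherent ring, if $\mathcal D^b_{fg}$ is taken to consist of the complexes with bounded, finitely presented cohomology.*

*Proof.* These complexes still form a thick subcategory containing the perfect complexes, and they still have resolutions $F$ as in §3. The noetherian hypothesis was otherwise used only to make $I$ finitely generated and to prove Lemma 3.

The module $(X,X)$ is $H^0\operatorname{Hom}_R^\bullet(F,X^\bullet)$, where $X^\bullet$ is a bounded complex of finitely presented modules representing $X$. So it is finitely presented, and $I=\ker(R\to(X,X))$ is finitely generated.

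For Lemma 3 we use Thomason's theorem [T, Lemma 3.14]: if $K$ and $Q$ are perfect complexes over a commutative ring and $\operatorname{Supp}K\subseteq\operatorname{Supp}Q$, then $K$ lies in the thick subcategory generated by $Q$.

For $m\ll0$, the map $\sigma^{\ge m}F\to X$ is surjective on cohomology. By the first part of Lemma 1, applied after shifting by $[1]$, it factors through some $Q\in\mathcal P$. Together with (4), this gives
$$\operatorname{Supp}K\subseteq V(I)\subseteq\operatorname{Supp}X\subseteq\operatorname{Supp}Q.$$
The subcategory $\bigcup_n\mathcal U[-n]$ is thick and contains $Q$, so it contains $K$. ∎
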